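\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\Vl}{V^{[\ell]}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title[Projective-Injective Polynomial Modules]{Projective-Injective Polynomial Modules and Frobenius Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the modules for the Schur algebra $S(n,d)$ that are both projective and injective, for all $n$ and $d$ and in every characteristic, and we do the same for $q$-Schur algebras. This settles the classification conjecture of De Visscher and Donkin, who had treated $n\leq 3$. The main step shows that an indecomposable projective-injective module either has restricted socle or is projective over the first Frobenius kernel. The proof rests on restriction to subgroups of rank one. For a simple group of any type, the same method decides which tilting modules $T(\la)$ with $\langle\la,\alpha_0^\vee\rangle<p^r(p-h+1)$ stay indecomposable over the $r$th Frobenius kernel.
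\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $k$ be an algebraically closed field of characteristic $p>0$. The polynomial representations of $GL_n$ of degree $d$ are the modules for the Schur algebra $S(n,d)$. This paper is concerned with two questions about tilting modules.
\begin{itemize}
\item[(i)] Which tilting modules are injective over $S(n,d)$? Equivalently, which $S(n,d)$-modules are both projective and injective?
\item[(ii)] How does an indecomposable tilting module restrict to a Frobenius kernel $G_r$?
\end{itemize}

For $n\geq d$, the answer to (i) is classical. The injective hull $I(\la)$ of the simple module $L(\la)$ is projective exactly when the partition $\la$ is $p$-restricted. It is then the tilting module $T(M_p(\la'))$, where $M_p$ is the Mullineux map. Bendel, Nakano, Pillen and Sobaje \cite{BNPS} derived from this identification their formula for the socles of tilting modules, and hence their reformulation of Donkin's Tilting Module Conjecture in type $A$. They also showed that indecomposable tilting modules remain indecomposable over $G_rT$ when $n\geq d$ and $p\geq3$.

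\subsection{} When $n<d$ there are further projective-injective modules. De Visscher and Donkin \cite{DDV} built a family of them from the restricted ones, using Steinberg modules and Frobenius twists. They conjectured that there are no others, and they proved this for $n=2$ and $n=3$. To our knowledge, the problem has remained open for every $n\geq 4$. Our main result answers (i) in full, by a single inequality.

A non-zero partition $\la$ with at most $n$ parts has a unique expansion $\la=\sum_{i=0}^m p^i\la^i$ in which the $\la^i$ are $p$-restricted partitions and $\la^m\neq0$. Put $\tau=\la^m$ and $\si=\la-p^m\tau$. Let $2\rho=(n-1,n-3,\dots,1-n)$, and let $w_0$ reverse the $n$ coordinates.

\begin{theorem}\label{T:main}
The $S(n,d)$-module $I(\la)$ is projective if and only if
$$
\si_1+p^m\,M_p(\tau')_n\ \geq\ (n-1)(p^m-1).
$$
In this case $I(\la)\cong T\big(2(p^m-1)\rho+w_0\si+p^mM_p(\tau')\big)$.
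\end{theorem}

The ``if'' half is the construction of \cite{DDV}, in a parametrization suited to our argument. We include a proof of it. The ``only if'' half is the conjectured one. Since \cite{DDV} treats quantum general linear groups, we prove the theorem for all $q$-Schur algebras (see Theorem~\ref{T:class}).

\subsection{} The heart of the proof is a link between (i) and (ii).

\begin{theorem}\label{T:dichotomy}
An indecomposable projective-injective $S(n,d)$-module either has $p$-restricted socle or is projective over $G_1$.
\end{theorem}

The argument uses the symmetrization map from symmetric powers to divided powers. This map induces an endomorphism of a projective-injective module $I(\la)$, which is nilpotent when $\la$ is not restricted. On the other hand, the kernel of symmetrization is generated by $p$th powers. We show that maps from $p$th powers to tilting modules become negligible over each root subgroup $SL_2$. The nilpotent endomorphism therefore has a left inverse modulo negligible maps, and this forces projectivity over $G_1$.

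Several of the tools are older. Discarding negligible summands of tilting modules goes back to Andersen \cite{And}, and it was combined with Howe duality by Mathieu and Papadopoulo \cite{MP}. The truncated symmetric powers, which form the image of symmetrization, were studied by Doty and Walker \cite{DW} and were applied to Schur algebras with $n<d$ by Fang \cite{F}. The polynomial injective modules that are injective over $G_1$ were investigated by Donkin and Geranios \cite{DG}.

\subsection{} Section~\ref{S:apps} contains three applications. For $n\geq 3$, the algebra $S(n,d)$ has a faithful projective-injective module only if $d\leq n(p-1)$, which is the converse of a theorem of Fang. Next, the tilting modules in Donkin's conjecture for $SL_n$ all come from injective polynomial modules precisely when $p\geq 2n-2$. Finally, the rank one method gives the following answer to (ii), valid in every type.

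\begin{theorem}\label{T:indec}
Let $G$ be simple and simply connected, with Coxeter number $h$ and highest short root $\alpha_0$. Let $\la$ be a dominant weight with $\langle\la,\alpha_0^\vee\rangle<p^r(p-h+1)$. Then $T(\la)$ is decomposable over $G_r$ if and only if
$$
\la=(p^r-1)\rho+\si+p^r\nu
$$
with $\si$ a $p^r$-restricted weight and $\nu$ a non-zero dominant weight.
\end{theorem}

In this range, then, the only decomposable restrictions are those coming from Donkin's tensor product formula, as in \cite[Section 3.3]{BNPS}.

\subsection{Notation}\label{S:notation} In Sections 2--4, the field $k$ is algebraically closed of characteristic $p\geq0$, and $q\in k^\times$. We assume that one of the following holds:
\begin{itemize}
\item $q=1$ and $p>0$, in which case $\ell=p$ and $v=1$;
\item $q$ is a primitive $\ell$th root of unity with $\ell\geq2$, and $v$ is a square root of $q$.
\end{itemize}
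In all other cases the Schur algebras are semisimple. Put $[a]=v^{a-1}+v^{a-3}+\dots+v^{1-a}$, so that $[a]=0$ if and only if $\ell$ divides $a$. A reader interested only in $GL_n$ may take $q=1$ throughout.

Fix $n\geq2$. Weights are elements of $\mathbb Z^n$, with simple roots $\alpha_1,\dots,\alpha_{n-1}$. A weight is \emph{polynomial} if its entries are non-negative. Let $\Lambda^+(n)$ be the set of partitions with at most $n$ parts, and let $\Lambda^+(n,d)$ consist of those of size $d$. The conjugate of $\la$ is $\la'$, and $M_\ell$ is the Mullineux involution on $\ell$-regular partitions.

We call $\la\in\Lambda^+(n)$ \emph{restricted} if $\la_i-\la_{i+1}<\ell$ for $1\leq i\leq n$, where $\la_{n+1}=0$. Every $\la\in\Lambda^+(n)$ is uniquely of the form $\la^0+\ell\nu$ with $\la^0$ restricted and $\nu\in\Lambda^+(n)$. Set $\delta=(n-1,\dots,1,0)$ and $\omega=(1,\dots,1)$. For restricted $\si$, set
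$$
\hat\si=2(\ell-1)\rho+w_0\si .
$$
This weight is dominant, and its last entry is $\si_1-(n-1)(\ell-1)$. All modules are finite-dimensional. Our general references are \cite{rags} for algebraic groups and \cite{Don98} for $q$-Schur algebras.

\section{Schur Algebras and Symmetrization}

\subsection{Schur algebras}\label{S:schur} Let $U$ be Lusztig's divided power form of the quantized enveloping algebra of $\mathfrak{gl}_n$, specialized at $v$. All $U$-modules are weight modules with weights in $\mathbb Z^n$. For $q=1$ they are the rational $GL_n$-modules. Let $V$ be the natural module, with basis $v_1,\dots,v_n$.

The Hecke algebra $\cH$ of $\Sigma_d$ has basis $\{T_w\}$, with $(T_s-q)(T_s+1)=0$ for each simple reflection $s$. It acts on the right of $V^{\otimes d}$. The Schur algebra is $S(n,d)=\End_\cH(V^{\otimes d})$, and it is a quotient of $U$ \cite{DPS}. For $\la\in\Lambda^+(n,d)$, we write $L(\la)$, $T(\la)$, $P(\la)$ and $I(\la)$ for the simple module and the indecomposable tilting, projective and injective $S(n,d)$-modules.

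A $U$-module is \emph{tilting} if it is a summand of a direct sum of tensor products of exterior powers of $V$ and their duals. This class contains the tilting $S(n,d)$-modules, and it is closed under tensor products and duals.

\begin{lemma}\label{L:equiv}
The following are equivalent: {\rm(a)} $I(\la)$ is projective; {\rm(b)} $I(\la)$ is tilting; {\rm(c)} $I(\la)\cong P(\la)$.
\end{lemma}

\begin{proof}
Injective modules have good filtrations and projective modules have Weyl filtrations, so (a) implies (b). Contravariant duality fixes tilting modules and interchanges $I(\la)$ and $P(\la)$, so (b) implies (c). Clearly (c) implies (a).
\end{proof}

\subsection{Restricted partitions} For $N\geq n$, there is an idempotent $f$ with $fS(N,d)f=S(n,d)$. We use a subscript $N$ for $S(N,d)$-modules. One has $fI_N(\la)=I(\la)$ for $\la\in\Lambda^+(n,d)$. The module $fT_N(\mu)$ is $T(\mu)$ if $\mu$ has at most $n$ parts, and is zero otherwise \cite[Section 4.2]{Don98}.

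\begin{lemma}[De Visscher--Donkin]\label{L:restricted}
If $\la\in\Lambda^+(n,d)$ is restricted, then $M_\ell(\la')$ has at most $n$ parts and $I(\la)\cong T(M_\ell(\la'))$.
\end{lemma}

\begin{proof}
For $N\geq\max(n,d)$, one has $I_N(\la)\cong T_N(M_\ell(\la'))$ by \cite[Lemma 3.3]{DDV}; see also \cite[Section 4.3]{Don98}. Multiply by $f$, and note that $I(\la)\neq0$.
\end{proof}

\subsection{Symmetric and divided powers}\label{S:powers} Let $S^aV$ be the largest quotient, and $D^aV$ the largest subspace, of $V^{\otimes a}$ on which every $T_s$ acts by $q$. Both have one-dimensional weight spaces. The sum $\bigoplus_aS^aV$ is the quantum symmetric algebra on the images $x_1,\dots,x_n$ of $v_1,\dots,v_n$. It has a basis of monomials $x^b=x_1^{b_1}\cdots x_n^{b_n}$, and its multiplication is $U$-linear. Up to powers of $v$,
\begin{equation}\label{E:action}
E_i^{(m)}x^b=\begin{bmatrix}b_{i+1}\\ m\end{bmatrix}x^{b+m\alpha_i},\qquad
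F_i^{(m)}x^b=\begin{bmatrix}b_{i}\\ m\end{bmatrix}x^{b-m\alpha_i}.
\end{equation}
Hence the elements $y_t=x_t^\ell$, for $1\leq t\leq n$, span a submodule $\Vl$ of $S^\ell V$. The operators $E_i$ and $F_i$ kill $\Vl$. Up to non-zero scalars, $F_i^{(\ell)}y_i=y_{i+1}$ and $E_i^{(\ell)}y_{i+1}=y_i$.

Right multiplication by $\sum_{w\in\Sigma_a}T_w$ induces the \emph{symmetrization map} $\eta_a:S^aV\to D^aV$. By summing first over the Young subgroup $\Sigma_b$, one sees that $\eta_a(x^b)$ is $[b_1]!\cdots[b_n]!$ times a non-zero vector. Thus
\begin{equation}\label{E:eta}
\eta_a(x^b)\neq0\quad\text{if and only if}\quad b_t<\ell\text{ for all }t.
\end{equation}
For $\la\in\Lambda^+(n,d)$, set
$$
S^\la V=\bigotimes_{j=1}^nS^{\la_j}V,\qquad D^\la V=\bigotimes_{j=1}^nD^{\la_j}V,\qquad \eta_\la=\bigotimes_{j=1}^n\eta_{\la_j}.
$$

\subsection{A nilpotent endomorphism} The map $\eta_\la$ is an instance of a natural transformation. For a right $\cH$-module $Y$, define $S(n,d)$-modules
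$$
\cS(Y)=V^{\otimes d}\otimes_\cH\Hom_\cH(Y,\cH),\qquad \cD(Y)=\Hom_\cH(Y,V^{\otimes d}).
$$
Let $\eta_Y:\cS(Y)\to\cD(Y)$ send $u\otimes g$ to the map $y\mapsto u\,g(y)$.

Put $m_\la=\sum_{w\in\Sigma_\la}T_w$. The $\la$-weight space of $V^{\otimes d}$ is isomorphic to $m_\la\cH$. Evaluation at $m_\la$ identifies $\Hom_\cH(m_\la\cH,\cH)$ with $\cH m_\la$, and $\cD(m_\la\cH)$ with $D^\la V$. It follows that $\cS(m_\la\cH)=S^\la V$ and $\eta_{m_\la\cH}=\eta_\la$.

\begin{prop}\label{P:nilpotent}
Suppose that $\la\in\Lambda^+(n,d)$ is not restricted and that $P=I(\la)$ is projective. Then there are homomorphisms
$$
\iota:P\to S^\la V,\qquad \pi:S^\la V\to P,\qquad \iota':P\to D^\la V
$$
and a nilpotent endomorphism $z$ of $P$ such that $\pi\iota=1$ and $\eta_\la\iota=\iota'z$.
\end{prop}

\begin{proof}
Write $A=S(n,d)$. Since $L(\la)_\la\neq0$, the projection onto the $\la$-weight space has a primitive summand $e\in A$ with $eL(\la)\neq0$. Then $Y=eV^{\otimes d}$ is a summand of $m_\la\cH$, namely the Young module of $\la$. We have $\cD(Y)=Ae=P(\la)$. Since $\cH$ is a symmetric algebra,
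$$
\cS(Y)\cong V^{\otimes d}\otimes_\cH Y^*\cong\Hom_\cH(V^{\otimes d},Y)^*=(eA)^*=I(\la).
$$
By Lemma~\ref{L:equiv}, we may identify both modules with $P$. Let $z=\eta_Y$. Apply $\cS$ and $\cD$ to the projection $m_\la\cH\to Y$ to get $\iota$ and $\iota'$, and apply $\cS$ to the inclusion to get $\pi$. The two identities follow from functoriality and naturality.

As $P$ is indecomposable, it remains to show that $\eta_Y$ is not surjective. If it were, the split inclusion $Y\to V^{\otimes d}$ would factor through a free $\cH$-module, and $Y$ would be projective. Take $N\geq\max(n,d)$, and view $e$ as a primitive idempotent of $S(N,d)$. The $(1^d)$-weight space of the tensor space for $S(N,d)$ is the regular $\cH$-module, so it would have a summand isomorphic to $Y$. Then $L_N(\la)$ would have a non-zero $(1^d)$-weight space. This happens only for restricted $\la$ \cite[Sections 4.3, 4.4]{Don98}.
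\end{proof}

\section{Restricting to Rank One}

\subsection{Negligible maps}\label{S:rankone} Fix $i$ with $1\leq i<n$. Let $U_i\subseteq U$ be the Hopf subalgebra of type $\mathfrak{sl}_2$ attached to $\alpha_i$. Let $\nabla_i(a)$ be its costandard module of highest weight $a$. For $a<\ell$, this module is simple and is also a Weyl module.

We call a $U_i$-module \emph{small} if it is isomorphic to $\nabla_i(a)$ with $0\leq a\leq\ell-2$. Its quantum dimension $[a+1]$ is then non-zero. We call a $U_i$-module \emph{free} if it is free over both $k[E_i]/(E_i^\ell)$ and $k[F_i]/(F_i^\ell)$. The Steinberg module $\nabla_i(\ell-1)$ is free. So is any tensor product with a free factor, and so is any summand of a free module. In particular, a free module has no small summand.

Each exterior power of $V$ restricts to a sum of copies of $\nabla_i(0)$ and $\nabla_i(1)$. Hence tilting $U$-modules restrict to tilting $U_i$-modules. An indecomposable tilting $U_i$-module of highest weight $a\geq\ell-1$ is a summand of $\nabla_i(\ell-1)\otimes\nabla_i(1)^{\otimes(a-\ell+1)}$. Therefore every tilting $U$-module is, over $U_i$, the direct sum of a free module and some small modules.

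\begin{defn}
A homomorphism $g:M\to M'$ of $U_i$-modules is \emph{negligible} if $g''gg'=0$ for every small module $X$ and all $U_i$-homomorphisms $g':X\to M$ and $g'':M'\to X$.
\end{defn}

Negligible maps are closed under sums, and under composition with arbitrary $U_i$-homomorphisms on either side. The identity of $M$ is negligible if and only if $M$ has no small summand.

\begin{lemma}\label{L:large}
If $a_j\geq\ell$ for some $j$, then $X=\nabla_i(a_1)\otimes\cdots\otimes\nabla_i(a_n)$ has no small summand.
\end{lemma}

\begin{proof}
The module $\nabla_i(\ell-1)\otimes\nabla_i(a_j-\ell+1)$ has a good filtration with top factor $\nabla_i(a_j)$. Tensoring with the other factors gives a surjection $\widetilde X\to X$, in which $\widetilde X$ is free and the kernel has a good filtration. A small module is a Weyl module, so any map from it to $X$ lifts to $\widetilde X$. A small summand of $X$ would thus be a summand of $\widetilde X$, which is impossible.
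\end{proof}

\subsection{Maps from $\ell$th powers} For $t\notin\{i,i+1\}$, the vector $y_t$ spans a trivial $U_i$-submodule of $\Vl$. The next lemma shows that its image in a tilting module never spans a trivial summand.

\begin{lemma}\label{L:powers}
Let $M$ be a tilting $U$-module, and let $\theta:\Vl\to M$ be a $U$-homomorphism. Then $\theta(y_t)\in E_iM$ for $t\geq i+1$, and $\theta(y_t)\in F_iM$ for $t\leq i$.
\end{lemma}

\begin{proof}
Decompose $M$ over $U_i$ into a free module and small modules. The vector $\theta(y_{i+1})$ has $U_i$-weight $-\ell$. This weight occurs in no small module, so $\theta(y_{i+1})$ lies in the free summand. It is killed by $E_i$, so it lies in $E_i^{\ell-1}M\subseteq E_iM$.

For $t>i+1$, the vector $y_t$ is a multiple of $F_{t-1}^{(\ell)}\cdots F_{i+1}^{(\ell)}y_{i+1}$. Each of these operators commutes with $E_i$, and so preserves $E_iM$. This proves the first claim. The second is symmetric: start from $y_i$, which has $U_i$-weight $\ell$, and use the operators $E_s^{(\ell)}$ with $s<i$, which commute with $F_i$.
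\end{proof}

\begin{prop}\label{P:negligible}
Let $M$ and $P$ be tilting $U$-modules, and let $\theta:\Vl\otimes M\to P$ be a $U$-homomorphism. For $t\notin\{i,i+1\}$, the $U_i$-homomorphism
$$
\theta_t:M\to P,\qquad u\mapsto\theta(y_t\otimes u),
$$
is negligible.
\end{prop}

\begin{proof}
Suppose not. After rescaling, there are a small module $X$ and maps $g':X\to M$ and $g'':P\to X$ with $g''\theta_tg'=1_X$. Let $\{u_s\}$ be a basis of $M$, with dual basis $\{u_s^*\}$. The adjoint of $\theta$ is the $U$-homomorphism
$$
\theta^\flat:\Vl\to P\otimes M^*,\qquad y\mapsto\sum_s\theta(y\otimes u_s)\otimes u_s^* .
$$
The $U_i$-homomorphism $g''\otimes(g')^*$ sends $\theta^\flat(y_t)$ to the canonical element of $X\otimes X^*$. The quantum trace $X\otimes X^*\to k$ sends that element to $[\dim X]\neq0$.

We have found a $U_i$-homomorphism $P\otimes M^*\to k$ that does not vanish on $\theta^\flat(y_t)$. Any such homomorphism vanishes on the images of $E_i$ and $F_i$. Since $P\otimes M^*$ is tilting, this contradicts Lemma~\ref{L:powers}.
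\end{proof}

\subsection{} We now combine these results with the endomorphism of Proposition~\ref{P:nilpotent}.

\begin{theorem}\label{T:key}
Suppose that $\la\in\Lambda^+(n,d)$ is not restricted and that $I(\la)\cong T(\mu)$. Then $\mu_i-\mu_{i+1}\geq\ell-1$ for $1\leq i<n$.
\end{theorem}

\begin{proof}
Fix $i$. Let $P=I(\la)$, and take $\iota,\pi,\iota',z$ from Proposition~\ref{P:nilpotent}.

A \emph{string} in $S^aV$ is the span of the monomials $x^b$ with prescribed values of $b_t$ for all $t\notin\{i,i+1\}$. We call these values its \emph{frozen exponents}. A string is a $U_i$-submodule isomorphic to $\nabla_i(b_i+b_{i+1})$. So $S^\la V$ is the direct sum of the $U_i$-submodules
$$
X=X_1\otimes\cdots\otimes X_n,
$$
where $X_j\cong\nabla_i(a_j)$ is a string in $S^{\la_j}V$. Divide these summands into three types:
\begin{itemize}
\item[(0)] all $a_j$ and all frozen exponents are less than $\ell$;
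\item[(1)] some $a_j$ is at least $\ell$;
\item[(2)] all $a_j$ are less than $\ell$, and some frozen exponent is at least $\ell$.
\end{itemize}
Let $e_0,e_1,e_2$ be the corresponding projections of $S^\la V$. Then
\begin{equation}\label{E:three}
1_P=\pi e_0\iota+\pi e_1\iota+\pi e_2\iota .
\end{equation}

\emph{Type} (0). Grouping the weight spaces of each $D^{\la_j}V$ in the same way decomposes $D^\la V$ into $U_i$-submodules $X'$, with $\eta_\la(X)\subseteq X'$. By \eqref{E:eta}, the map $\eta_\la:X\to X'$ is an isomorphism when $X$ has type (0). Let $\psi:D^\la V\to S^\la V$ be its inverse on these $X'$, and zero on the others. Then $\psi\eta_\la=e_0$. Setting $\phi=\pi\psi\iota'\in\End_{U_i}(P)$, we obtain
$$
\pi e_0\iota=\pi\psi\eta_\la\iota=\phi z .
$$

\emph{Type} (1). By Lemma~\ref{L:large}, the projection $e_1$ is negligible.

\emph{Type} (2). Suppose that $X_j$ has a frozen exponent $b_t\geq\ell$. Then $X_j=y_tX_j^-$ for a string $X_j^-$ in $S^{\la_j-\ell}V$. Put $c=\la_1+\dots+\la_{j-1}$. Multiplication in the symmetric algebra, with $\Vl$ placed at the start of the $j$th factor, gives a $U$-homomorphism
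$$
\beta:V^{\otimes c}\otimes\Vl\otimes V^{\otimes(d-c-\ell)}\to S^\la V .
$$

A string in $S^aV$ with highest weight less than $\ell$ lifts to a $U_i$-submodule of $V^{\otimes a}$. Indeed, its highest monomial is the image of a tensor product of basis vectors in which $v_{i+1}$ does not occur. That tensor is a highest weight vector for $U_i$, and it generates a simple Weyl module mapping isomorphically onto the string. Lift $X_j^-$ and the $X_s$ with $s\neq j$ in this way. This shows that the inclusion of $X$ in $S^\la V$ factors, over $U_i$, through the restriction of $\beta$ to $V^{\otimes c}\otimes y_t\otimes V^{\otimes(d-c-\ell)}$.

The braiding $\Vl\otimes V^{\otimes c}\to V^{\otimes c}\otimes\Vl$ carries $y_t\otimes V^{\otimes c}$ onto $V^{\otimes c}\otimes y_t$. For $q=1$ this is clear. In general, the quasi-$R$-matrix is a product, over the positive roots $\alpha$, of sums of multiples of $[m]!\,F_\alpha^{(m)}\otimes E_\alpha^{(m)}$ \cite[8.30]{JanQ}. The terms with $m\geq\ell$ vanish. Those with $0<m<\ell$ act by zero, because the weights of $\Vl$ lie in $\ell\mathbb Z^n$. So the braiding is the flip, up to a scalar on each product of weight spaces.

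Let $\theta:\Vl\otimes V^{\otimes(d-\ell)}\to P$ be the braiding followed by $\pi\beta$. We have shown that $\pi|_X$ factors through $\theta_t$. By Proposition~\ref{P:negligible}, the map $\pi|_X$ is negligible. Hence so is $\pi e_2$.

Now \eqref{E:three} gives $\phi z\equiv1_P$ modulo negligible maps. It follows that
$$
\phi^{s}z^{s}=\phi^{s-1}(\phi z)z^{s-1}\equiv\phi^{s-1}z^{s-1}\equiv\cdots\equiv1_P
$$
for every $s\geq1$. Since $z$ is nilpotent, $1_P$ is negligible. Thus $P$ has no small summand.

Finally, $\bigoplus_{m\geq0}P_{\mu-m\alpha_i}$ is a $U_i$-summand of $P$ with highest weight $\mu_i-\mu_{i+1}$. It has the indecomposable tilting $U_i$-module of that highest weight as a summand. That module is not small, so $\mu_i-\mu_{i+1}\geq\ell-1$.
\end{proof}

\section{Projective-Injective Modules}

\subsection{The Frobenius kernel}\label{S:frob} In this section, $G$ is the quantum general linear group of Dipper and Donkin \cite{DD}, which is $GL_n$ when $q=1$. Its polynomial modules of degree $d$ are the $S(n,d)$-modules, and a $G$-module is polynomial if and only if its weights are. Tensor products are now taken over $G$. The only result carried over from Section 3 is Theorem~\ref{T:key}, which is a statement about $S(n,d)$ alone.

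Let $F:G\to\dot G=GL_n(k)$ be the Frobenius morphism, with kernel $G_1$. Modules for $\dot G$ carry a dot. We need the following standard facts; see \cite[II Chapters 3, 11 and E]{rags} for $q=1$, and \cite[Chapter 3]{Don98} for $q\neq1$.
\begin{itemize}
\item[(F1)] The $L(\si)$, for restricted $\si\in\Lambda^+(n)$, form a complete set of non-isomorphic simple $G_1$-modules. For dominant $\kappa$, one has $L(\si+\ell\kappa)\cong L(\si)\otimes\dot L(\kappa)^F$.
\item[(F2)] For $G$-modules $M$ and $M'$, the space $\Hom_{G_1}(M,M')$ is a $\dot G$-module, and composition is equivariant. For a $\dot G$-module $N$,
\begin{align*}
\Hom_{\dot G}(N,\Hom_{G_1}(M,M'))&\cong\Hom_G(M\otimes N^F,M'),\\
\Hom_{\dot G}(\Hom_{G_1}(M,M')^*,N)&\cong\Hom_G(M,M'\otimes N^F).
\end{align*}
The $G_1$-socle of $M$ is the $G$-module $\bigoplus_\si L(\si)\otimes\Hom_{G_1}(L(\si),M)^F$, and dually for the $G_1$-head.
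\item[(F3)] The Steinberg module $\St=L((\ell-1)\delta)$ is injective, equivalently projective, over $G_1$. If $N$ is a tilting $\dot G$-module, then $\St\otimes N^F$ is tilting.
\item[(F4)] The injective hull $\widehat Q(\si)$ of $L(\si)$ over $G_1T$ is also its injective hull over $G_1$. It has highest weight $\hat\si$.
\end{itemize}

The following corollary contains Theorem~\ref{T:dichotomy}.

\begin{cor}\label{C:dichotomy}
If $\la$ is not restricted and $I(\la)$ is projective, then $I(\la)$ is injective over $G_1$.
\end{cor}

\begin{proof}
By Lemma~\ref{L:equiv} and Theorem~\ref{T:key}, we have $I(\la)\cong T(\mu)$ with $\mu-(\ell-1)\delta$ dominant. So $I(\la)$ is a summand of $\St\otimes T(\mu-(\ell-1)\delta)$.
\end{proof}

The next lemma is essentially known (cf.\ \cite{DDV,DG}).

\begin{lemma}\label{L:socle}
Let $\la=\la^0+\ell\nu\in\Lambda^+(n)$, and let $\si$ be restricted. If $\si=\la^0$, then
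$$
\Hom_{G_1}(L(\si),I(\la))\cong\dot I(\nu),\qquad \Hom_{G_1}(P(\la),L(\si))^*\cong\dot P(\nu).
$$
If $\si\neq\la^0$, then both spaces are zero.
\end{lemma}

\begin{proof}
Let $K=\Hom_{G_1}(L(\si),I(\la))$. If $\dot L(\kappa)$ is a composition factor of $K$, then $L(\si+\ell\kappa)$ is one of $I(\la)$. So $\si_n+\ell\kappa_n\geq0$, which gives $\kappa_n\geq0$. Thus $K$ is polynomial.

For a polynomial $\dot G$-module $N$, facts (F1) and (F2) give
$$
\dim\Hom_{\dot G}(N,K)=[L(\si)\otimes N^F:L(\la)].
$$
This is $[N:\dot L(\nu)]$ if $\si=\la^0$, and is zero otherwise. Hence $K$ is $\dot I(\nu)$ in the first case and zero in the second. The argument for $P(\la)$ is dual.
\end{proof}

\subsection{Reduction of the degree} We can now describe the projective-injective modules that are injective over $G_1$. The case $\nu=0$ is allowed here. No lifting of $\widehat Q(\la^0)$ to $G$ is assumed.

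\begin{prop}\label{P:reduction}
Let $\la=\la^0+\ell\nu\in\Lambda^+(n)$. The following are equivalent.
\begin{itemize}
\item[(a)] $I(\la)$ is projective over the Schur algebra and injective over $G_1$.
\item[(b)] $\dot I(\nu)\cong\dot T(\mu)$ for some $\mu$ such that $\widehat{\la^0}+\ell\mu$ is polynomial.
\end{itemize}
When these hold, $I(\la)\cong T(\widehat{\la^0}+\ell\mu)$.
\end{prop}

\begin{proof}
Assume (a), and write $P=I(\la)\cong P(\la)$. By Lemma~\ref{L:socle} and (F4),
\begin{equation}\label{E:G1T}
P|_{G_1T}\cong\widehat Q(\la^0)\otimes\dot I(\nu)^F .
\end{equation}
So $R=\End_{G_1}(P)$ is the algebra of $s\times s$ matrices over a local algebra, where $s=\dim\dot I(\nu)=\dim\dot P(\nu)$. It has a unique simple module, which has dimension $s$.

By Lemma~\ref{L:socle}, the left $R$-modules
$$
K=\Hom_{G_1}(L(\la^0),P)\cong\dot I(\nu),\qquad K'=\Hom_{G_1}(P,L(\la^0))^*\cong\dot P(\nu)
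$$
both have dimension $s$. They are therefore simple and isomorphic. The actions of $R$ are $\dot G$-equivariant, so $\Hom_R(K,K')$ is a one-dimensional $\dot G$-submodule of $\Hom_k(K,K')$. It is a power of the determinant. Since $K$ and $K'$ have the same degree, it is trivial.

Hence $\dot I(\nu)\cong\dot P(\nu)$, and this module is $\dot T(\mu)$ for some $\mu$. By \eqref{E:G1T}, the highest weight of $P$ is $\widehat{\la^0}+\ell\mu$. This proves (b) and the last assertion.

Now assume (b). Let $\zeta=(\ell-1)(\delta+\omega)$, which is restricted, and set $Z=L(\zeta)\otimes\dot I(\nu)^F$. As $L(\zeta)$ is $\St$ tensored with a power of the determinant, $Z$ is tilting and injective over $G_1$. By Lemma~\ref{L:socle}, it is the $G_1$-socle of $I(\zeta+\ell\nu)$. A module whose socle is injective equals its socle, so $Z=I(\zeta+\ell\nu)$.

The weight $\ga=\zeta-\la^0$ is a partition, with $\ga_1=n(\ell-1)-\la^0_1$. Consider the module $M=Z\otimes T(\ga)^*$, which is tilting and injective over $G_1$. Every entry of every weight of $M$ is at least
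$$
(\ell-1)+\ell\mu_n-\ga_1=\la^0_1-(n-1)(\ell-1)+\ell\mu_n .
$$
This is the last entry of $\widehat{\la^0}+\ell\mu$, so $M$ is polynomial.

The functor $\Hom_G(-,M)\cong\Hom_G(-\otimes T(\ga),Z)$ is exact on polynomial modules. Thus $M$ is injective over the Schur algebra. Since $\la+\ga=\zeta+\ell\nu$,
$$
\dim\Hom_G(L(\la),M)=[L(\la)\otimes T(\ga):L(\zeta+\ell\nu)]=1 .
$$
Therefore $I(\la)$ is a summand of $M$, and (a) follows from Lemma~\ref{L:equiv}.
\end{proof}

\subsection{The classification} The answer is expressed through one weight attached to $\la$.

\begin{defn}
For $\la=\la^0+\ell\nu\in\Lambda^+(n)$, define a dominant weight by
$$
\la^\sharp=
\begin{cases}
M_\ell(\la')&\text{if }\nu=0,\\
2(\ell-1)\rho+w_0\la^0+\ell\nu^\sharp&\text{if }\nu\neq0.
\end{cases}
$$
Here $\nu^\sharp$ is computed for $\dot G$. That is, it is given by the same rule with $p$ in place of $\ell$ when $p>0$, and $\nu^\sharp=\nu$ when $p=0$.
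\end{defn}

\begin{theorem}\label{T:class}
Let $\la\in\Lambda^+(n,d)$. The $S(n,d)$-module $I(\la)$ is projective if and only if $\la^\sharp_n\geq0$. In this case $I(\la)\cong P(\la)\cong T(\la^\sharp)$.
\end{theorem}

\begin{proof}
We use induction on $d$, for all $q$ at once. If $\la$ is restricted, the claim follows from Lemmas~\ref{L:equiv} and~\ref{L:restricted}.

Suppose that $\nu\neq0$. The module $\dot I(\nu)$ is tilting if and only if $\nu^\sharp_n\geq0$, and it is then $\dot T(\nu^\sharp)$. This holds by induction if $p>0$, and by semisimplicity if $p=0$. By Corollary~\ref{C:dichotomy} and Proposition~\ref{P:reduction}, the module $I(\la)$ is projective if and only if $\nu^\sharp_n\geq0$ and $\la^\sharp_n\geq0$. It is then $T(\la^\sharp)$.

Since $\la^0_1\leq n(\ell-1)$, we have
$$
\la^\sharp_n=\la^0_1-(n-1)(\ell-1)+\ell\nu^\sharp_n\leq\ell-1+\ell\nu^\sharp_n .
$$
So the condition $\la^\sharp_n\geq0$ implies the condition $\nu^\sharp_n\geq0$.
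\end{proof}

For $q=1$ and $\la=\si+p^m\tau$ as in the introduction, the recursion gives
$$
\la^\sharp=2(p^m-1)\rho+w_0\si+p^mM_p(\tau').
$$
Its last entry is $\si_1-(n-1)(p^m-1)+p^mM_p(\tau')_n$. This proves Theorem~\ref{T:main}.

\subsection{Examples} In both examples $q=1$.

\subsubsection{} Let $p=2$, so that the Mullineux map is the identity. For a restricted $\tau\in\Lambda^+(n)$, the entry $\tau'_n$ is $1$ if $\tau=(n,n-1,\dots,1)$, and is $0$ otherwise. Hence $I(\si+2^m\tau)$ is projective if and only if
$$
\si_1\geq
\begin{cases}
(n-1)(2^m-1)-2^m&\text{if }\tau=(n,n-1,\dots,1),\\
(n-1)(2^m-1)&\text{otherwise.}
\end{cases}
$$
For instance, over $S(4,9)$ the partition $(5,2,1,1)=(3,2,1,1)+2(1)$ gives $I(5,2,1,1)\cong T(6,2,1)$.

\subsubsection{} Let $p=3$, and consider $S(3,12)$. There are five indecomposable projective-injective modules. Four are simple, with highest weights $(6,4,2)$, $(8,3,1)$, $(7,5)$ and $(10,2)$. The fifth is $I(7,3,2)\cong T(9,3)$.

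The module $T(8,4)$ has simple socle $L(4,4,4)$ \cite[Section 4.5.2]{BNPS}. It is not injective, because $(4,4,4)^\sharp=(11,4,-3)$. This agrees with the tables in \cite[Appendix A]{BNPS}, where $L(4,4,4)$ occurs in $\nabla(9,3)$.

\section{Applications}\label{S:apps}

Throughout this section, $q=1$ and $p>0$.

\subsection{Faithful projective-injective modules} By \cite[Corollary 4.4.3]{BNPS}, the module $T(\mu)$ has simple socle if $\mu$ is $p$-regular and $M_p(\mu)'$ has at most $n$ parts. For tilting modules that are not projective over $G_1$, this hypothesis characterizes injectivity.

\begin{cor}\label{C:tiltinj}
Let $\mu\in\Lambda^+(n,d)$ satisfy $\mu_i-\mu_{i+1}<p-1$ for some $i<n$. Then $T(\mu)$ is injective over $S(n,d)$ if and only if $\mu$ is $p$-regular and $M_p(\mu)'$ has at most $n$ parts.
\end{cor}

\begin{proof}
If $T(\mu)\cong I(\la)$, then $\la$ is restricted by Theorem~\ref{T:key}. Both implications now follow from Lemma~\ref{L:restricted}.
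\end{proof}

Faithful projective-injective modules underlie the approach of K\"onig, Slung{\aa}rd and Xi \cite{KSX} to Schur--Weyl duality. Fang \cite{F} proved that $S(n,d)$ has dominant dimension at least two whenever $d\leq n(p-1)$. This bound is sharp for every $n\geq3$.

\begin{cor}
For $n\geq3$, the following are equivalent.
\begin{itemize}
\item[(a)] $S(n,d)$ has dominant dimension at least two.
\item[(b)] $S(n,d)$ has a faithful projective-injective module.
\item[(c)] $d\leq n(p-1)$.
\end{itemize}
\end{cor}

\begin{proof}
Fang's theorem says that (c) implies (a), and (a) implies (b) by definition. A faithful module has $(d,0,\dots,0)$ as a weight. Under (b), the module $T((d))$ is therefore injective. Corollary~\ref{C:tiltinj} applies with $i=2$, and shows that $M_p((d))'$ has at most $n$ parts. This partition has $\lceil d/(p-1)\rceil$ parts \cite[Proposition 5.2.1]{BNPS}, which gives (c).
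\end{proof}

\subsection{Donkin's conjecture and polynomial injectivity} Let $\la$ be a restricted weight of $SL_n$, and put $\hat\la=2(p-1)\rho+w_0\la$. The Tilting Module Conjecture \cite{Don93} asserts that $T(\hat\la)$ is indecomposable over $G_1$; see \cite{BNPS4} for a recent account. This is equivalent to $T(\hat\la)$ having a simple socle \cite[Proposition 5.3.1]{BNPS}. It therefore holds whenever $T(\hat\la)$ is the restriction of an injective module for some $S(n,d)$. We determine exactly when that happens.

\begin{lemma}\label{L:det}
For $j\geq0$, the module $\det^j$ is injective over $S(n,nj)$ if and only if $j\leq\max(0,p-n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:equiv}, the module is injective if and only if $j\omega$ is alone in its block. By \cite{Don94}, the block of $\kappa\in\Lambda^+(n,d)$ is determined by two invariants: the $p$-core of $\kappa$, and the largest power of $p$ modulo which the numbers $\kappa_i-i$, for $1\leq i\leq n$, are all congruent.

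The partition $j\omega$ is a $p$-core exactly when $j\leq\max(0,p-n)$, and it is then alone in its block. Otherwise, lengthen the first row of its $p$-core to obtain a partition $\kappa\neq j\omega$ of $nj$. The multiset of residues of the $\kappa_i-i$ modulo $p$ depends only on the core, and for $j\omega$ these residues are not all equal. So $\kappa$ and $j\omega$ lie in the same block.
\end{proof}

\begin{cor}
The $SL_n$-module $T(\hat\la)$ is the restriction of an injective $S(n,d)$-module, for some $d$, if and only if
$$
\langle(p-1)\rho-\la,\alpha_0^\vee\rangle\leq p-1+p\max(0,p-n).
$$
This holds for every restricted $\la$ if and only if $p\geq2n-2$.
\end{cor}

\begin{proof}
Regard $\la$ as a partition with $\la_n=0$. Suppose that $I(\kappa)$ restricts to $T(\hat\la)$, and write $\kappa=\kappa^0+p\nu$. Then $I(\kappa)$ is tilting and injective over $G_1$. By Proposition~\ref{P:reduction}, its highest weight is $\widehat{\kappa^0}+p\mu$, where $I(\nu)\cong T(\mu)$. Comparison with $\hat\la$ gives $\kappa^0=\la+c\omega$ with $0\leq c<p$, and $\mu=\nu=j\omega$ with $\det^j$ injective.

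By the same proposition, such a pair $(c,j)$ occurs if and only if
$$
\la_1+c+pj\geq(n-1)(p-1).
$$
Taking $c$ and $j$ as large as possible, with the help of Lemma~\ref{L:det}, gives the first claim.

The most demanding case is $\la=0$, where the condition reads $(n-2)(p-1)\leq p\max(0,p-n)$. This always holds for $n=2$. For $n\geq3$ it forces $p>n$, and it is then equivalent to $p-n\geq n-2$.
\end{proof}

Injectivity is stronger than having a simple socle, so the corollary does not decide the conjecture for the remaining weights.

\subsection{Indecomposability in all types} Now let $G$ be simple and simply connected, with the notation of \cite{rags}. Thus $X_+$ and $X_r$ are the sets of dominant and $p^r$-restricted weights. For a simple root $\alpha$, let $H^\alpha\cong SL_2$ be the corresponding subgroup.

Let $M$ be a $G$-module, and set $R=\End_{G_r}(M)$. The simple factors of $R/\rad R$ correspond to the isomorphism classes of indecomposable $G_r$-summands of $M$. As $G$ is connected, it preserves each factor. The following is an analogue of Lemma~\ref{L:powers}, and it holds for all primes.

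\begin{prop}\label{P:action}
Let $M$ be a tilting module, and let $N$ be an indecomposable $G_r$-summand of $M$. If $G$ acts non-trivially on the factor $B$ of $R/\rad R$ corresponding to $N$, then $N$ is projective over $H^\alpha_r$ for every simple root $\alpha$.
\end{prop}

\begin{proof}
The weights of $B$ are divisible by $p^r$, are permuted by the Weyl group, and are not all zero. Since the root system is irreducible, one of them, say $\ga$, satisfies $|\langle\ga,\alpha^\vee\rangle|\geq p^r$. Choose $g\in R$ of weight $\ga$ with non-zero image in $B$.

The module $\End_k(M)$ is tilting over $H^\alpha$ \cite[II 4.21, 4.24]{rags}. Write it as $C\oplus C'$, where the indecomposable summands of $C$ have highest weight at least $p^r-1$, and those of $C'$ have smaller highest weight. Then $C$ is projective over $H^\alpha_r$ \cite[II E.8]{rags}. Comparison of weights shows that $g\in C$. Hence $g$ factors over $H_r^\alpha$ as
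$$
M\longrightarrow C\otimes M\longrightarrow M,\qquad u\mapsto g\otimes u\mapsto g(u),
$$
and the middle term is projective.

The elements of $R$ that factor through a projective $H^\alpha_r$-module form an ideal $J$. We have shown that $J$ maps onto $B$. Let $e\in R$ be a projection onto $N$. Then $eJe$ is not contained in the radical of the local algebra $eRe$, so $e\in J$. Thus $N$ is projective over $H^\alpha_r$.
\end{proof}

We combine this with a weight estimate of the kind used in the work of Ballard and Jantzen on lifting injective $G_r$-modules (cf.\ \cite[II Chapter 11]{rags}).

\begin{proof}[Proof of Theorem~\ref{T:indec}]
The hypothesis forces $p\geq h$. Let $R=\End_{G_r}(T(\la))$. If $L(\kappa)^{(r)}$ is a composition factor of $R$, then $p^r\kappa\leq\la-w_0\la$. Hence
$$
\langle\kappa,\alpha_0^\vee\rangle<2(p-h+1).
$$
A minimal gallery from the lowest alcove to another dominant alcove begins by crossing the upper wall, and it ascends at each step. So a non-zero dominant weight $\kappa$ linked to $0$ satisfies $\kappa\geq(p-h+1)\alpha_0$, and then $\langle\kappa,\alpha_0^\vee\rangle\geq2(p-h+1)$. By the linkage principle, the summand of $R^{(-r)}$ belonging to the linkage class of $0$ is therefore a trivial module. It follows that $R^G\to(R/\rad R)^G$ is surjective.

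The algebra $R^G=\End_G(T(\la))$ is local, and the central idempotents of $R/\rad R$ are fixed by $G$. So $R/\rad R$ is a single matrix algebra. In other words, the indecomposable $G_r$-summands of $T(\la)$ are all isomorphic. If $G$ acts trivially on $R/\rad R$, then this matrix algebra is local, and $T(\la)$ is indecomposable over $G_r$.

Suppose first that $\langle\la,\alpha^\vee\rangle<p^r-1$ for some simple root $\alpha$. The $H^\alpha$-summand $\bigoplus_mT(\la)_{\la-m\alpha}$ is tilting with highest weight $\langle\la,\alpha^\vee\rangle$, so it is not projective over $H^\alpha_r$ \cite[II E.8]{rags}. By Proposition~\ref{P:action}, the group $G$ acts trivially on $R/\rad R$. Thus $T(\la)$ is indecomposable over $G_r$.

Otherwise $\la=(p^r-1)\rho+\si+p^r\nu$ for unique $\si\in X_r$ and $\nu\in X_+$, and $T(\la)$ is injective over $G_r$. Since its $G_r$-summands are all isomorphic, there is a weight $\xi\in X_r$ with
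$$
T(\la)|_{G_rT}\cong\widehat Q_r(\xi)\otimes K^{(r)},\qquad K=\Hom_{G_r}(L(\xi),T(\la))^{(-r)}.
$$
The highest weight of $\widehat Q_r(\xi)$ lies in $(p^r-1)\rho+X_r$. So the $G$-module $K$ has highest weight $\nu$, with multiplicity one. Hence $\dim K=1$ if and only if $\nu=0$, which completes the proof.
\end{proof}

\begin{thebibliography}{BNPS26}

\bibitem[And92]{And} H.~H. Andersen, Tensor products of quantized tilting modules, \emph{Comm. Math. Phys.} \textbf{149} (1992), 149--159.

\bibitem[BNPS24]{BNPS} C.~P. Bendel, D.~K. Nakano, C. Pillen, P. Sobaje, Restricting rational modules to Frobenius kernels, arXiv:2405.03973.

\bibitem[BNPS26]{BNPS4} C.~P. Bendel, D.~K. Nakano, C. Pillen, P. Sobaje, On Donkin's Tilting Module Conjecture IV: New frontiers, arXiv:2609.13483.

\bibitem[DVD05]{DDV} M. De Visscher, S. Donkin, On projective and injective polynomial modules, \emph{Math. Z.} \textbf{251} (2005), 333--358.

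\bibitem[DD91]{DD} R. Dipper, S. Donkin, Quantum $GL_n$, \emph{Proc. London Math. Soc.} \textbf{63} (1991), 165--211.

\bibitem[Don93]{Don93} S. Donkin, On tilting modules for algebraic groups, \emph{Math. Z.} \textbf{212} (1993), 39--60.

\bibitem[Don94]{Don94} S. Donkin, On Schur algebras and related algebras IV: The blocks of the Schur algebras, \emph{J. Algebra} \textbf{168} (1994), 400--429.

\bibitem[Don98]{Don98} S. Donkin, \emph{The $q$-Schur Algebra}, London Math. Soc. Lecture Note Series 253, Cambridge University Press, 1998.

\bibitem[DG]{DG} S. Donkin, H. Geranios, Polynomially and infinitesimally injective modules, arXiv:1704.02405.

\bibitem[DW92]{DW} S. Doty, G. Walker, Modular symmetric functions and irreducible modular representations of general linear groups, \emph{J. Pure Appl. Algebra} \textbf{82} (1992), 1--26.

\bibitem[DPS98]{DPS} J. Du, B. Parshall, L. Scott, Quantum Weyl reciprocity and tilting modules, \emph{Comm. Math. Phys.} \textbf{195} (1998), 321--352.

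\bibitem[Fan14]{F} M. Fang, Permanents, Doty coalgebras and dominant dimension of Schur algebras, \emph{Adv. Math.} \textbf{264} (2014), 155--182.

\bibitem[Jan96]{JanQ} J.~C. Jantzen, \emph{Lectures on Quantum Groups}, Graduate Studies in Mathematics 6, Amer. Math. Soc., 1996.

\bibitem[Jan03]{rags} J.~C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, Mathematical Surveys and Monographs 107, Amer. Math. Soc., 2003.

\bibitem[KSX01]{KSX} S. K\"onig, I.~H. Slung{\aa}rd, C. Xi, Double centralizer properties, dominant dimension, and tilting modules, \emph{J. Algebra} \textbf{240} (2001), 393--412.

\bibitem[MP99]{MP} O. Mathieu, G. Papadopoulo, A character formula for a family of simple modular representations of $GL_n$, \emph{Comment. Math. Helv.} \textbf{74} (1999), 280--296.

\end{thebibliography}

\end{document}
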